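\documentclass[a4paper]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\numberwithin{Theorem}{section}
\numberwithin{equation}{section}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Gad}{\overline{\mathbf{G}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\DeclareMathOperator{\Ad}{Ad}
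\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\tr}{tr}

\title{Self-similarity of compact $p$-adic analytic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which compact $p$-adic analytic groups are self-similar. A group that preserves the ideals of its Lie algebra is self-similar if and only if some grading of that algebra is positive on every anisotropic minimal ideal. We compute the least index of self-similarity for classical groups and for congruence subgroups, and we show that it is unbounded on the open subgroups of every group that is not virtually solvable. We also prove the isotropy criterion for simple algebraic groups in positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}

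The finite words over an alphabet $X$ of $d$ letters are the vertices of a rooted tree $X^{*}$, in which the children of $w$ are the words $wx$, $x\in X$. A group $H$ is \textit{self-similar of index $d$} if it has a faithful action on this tree which is transitive on $X$, and in which to each $g\in H$ and $x\in X$ there corresponds $h\in H$ with $g(xw)=g(x)h(w)$ for all $w$ (see \cite{Ne05}). We write $\delta(H)$ for the least such $d$, and $\delta(H)=\infty$ if $H$ is not self-similar.

Noseda and Snopce \cite{NS19} raised the problem of deciding which pro-$p$ groups are self-similar, and studied it for $p$-adic analytic groups in \cite{NS19,NS22a,NS22b,NS23}. Weiss Behar and Zalaznik \cite{WZ23} solved it for a compact open subgroup of a simply connected, absolutely almost simple group $\G$ over a $p$-adic field: the subgroup is self-similar exactly when $\G$ is isotropic. We treat all compact $p$-adic analytic groups.

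Let $\fg$ be a finite dimensional Lie algebra over $\Qp$. By a \textit{lattice} in $\fg$ we mean a finitely generated $\Zp$-submodule, of any rank. By a \textit{grading} we mean a Lie algebra grading $\fg=\bigoplus_{n\in\mathbb{Z}}\fg_n$, possibly trivial. Call a minimal ideal $\fm$ \textit{anisotropic} if no element of $\fg$ acts on $\fm$ as a non-zero nilpotent operator, and let $\fc(\fg)$ be the sum of the anisotropic minimal ideals.

\begin{Theorem}[Main theorem]\label{main}
Let $H$ be a compact $p$-adic analytic group with Lie algebra $\fg$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $H$ is self-similar if and only if $\fg$ has an endomorphism $f$ such that no non-zero lattice is stable under both $f$ and $\Ad(H)$.
\item The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item every open subgroup of $H$ is self-similar;
\item some open subgroup of $H$ that preserves every ideal of $\fg$ is self-similar;
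\item $\fg$ has a grading with $\fc(\fg)\subseteq\fg_{>0}$;
\item $\fg$ has a grading for which $\fg_{\leq0}$ contains no non-zero ideal of $\fg$.
\end{enumerate}
\end{enumerate}
\end{Theorem}

Thus (c) decides the self-similarity of every $H$ that preserves the ideals of $\fg$. This covers uniform groups, compact open subgroups of connected linear algebraic groups over $p$-adic fields, and pro-$p$ groups of dimension less than $p-1$. For other groups, no criterion in terms of $\fg$ alone can replace (1): we exhibit a self-similar group with a subgroup of index $2$ that is not self-similar.

If $\fg$ is simple, then $\fc(\fg)=0$ in the isotropic case and $\fc(\fg)=\fg$ in the anisotropic case, so we recover the theorem of \cite{WZ23}. The passage to lattices in (1) follows \cite[Proposition A]{NS19}, which concerns saturable groups of dimension at most $p$. Condition (c) is analogous to Mathieu's grading criterion for finitely generated nilpotent groups \cite{Ma21}.

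Next we find the optimal index. Let $k$ be a $p$-adic field with integers $\OO$, maximal ideal $\fp$ and residue field $\Fq$. Let $\G$ be a split almost simple group scheme over $\OO$ and $Z$ the center of $\G(k)$. Put $K_0=\G(\OO)$, and let $K_m$ be its principal congruence subgroup of level $\fp^m$.

\begin{Theorem}\label{index}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $m\geq1$ and $K_m\cap Z=1$, then $\delta(K_m)=q^{r}$, where $r$ is given by
\[
\begin{array}{c|ccccccccc}
\G&A_l&B_l\,(l\geq2)&C_l\,(l\geq3)&D_l\,(l\geq4)&E_6&E_7&E_8&F_4&G_2\\ \hline
r&l&2l-1&2l&2l-2&16&27&58&16&6
\end{array}
\]
\item Suppose that $p\nmid|Z|$, and let $z$ be the largest divisor of $q-1$ all of whose prime factors divide $|Z|$. Then
\begin{align*}
\delta(SL_n(\OO))&=z\,\tfrac{q^n-1}{q-1}&&(n\geq2),\\
\delta(Sp_{2l}(\OO))&=z\,q\,\tfrac{q^{2l}-1}{q-1}&&(l\geq2),\\
\delta(SO_{2l+1}(\OO))&=\tfrac{q^{2l}-1}{q-1}&&(l\geq1),\\
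\delta(SO_{2l}(\OO))&=z\,\tfrac{(q^l-1)(q^{l-1}+1)}{q-1}&&(l\geq4),\\
\delta(SO_{6}(\OO))&=z\,\tfrac{q^4-1}{q-1}.
\end{align*}
\end{enumerate}
\end{Theorem}

For classical groups and $p\geq[k:\Qp]\dim\G$, Livramento and Noseda gave upper bounds for these numbers and asked for the exact values \cite[Corollary E and Problem F]{LN24}. Theorem \ref{index}, with a remark on $SO_4$ in \S\ref{chev}, solves their problem. Their bounds for congruence subgroups are sharp except for $Sp_2$, $Sp_4$, $SO_4$ and $SO_6$. Their bounds for $K_0$ are much larger than the true values.

We have no closed formula for $\delta$ on an arbitrary open subgroup, but we show that it can be arbitrarily large.

\begin{Theorem}\label{unbounded}
Let $H$ be a compact $p$-adic analytic group that is not virtually solvable. For every $d$ there is an open subgroup $U$ of $H$ with $\delta(U)>d$.
\end{Theorem}

At the end of the introduction of \cite{NS23}, Noseda and Snopce ask whether all the open subgroups of an unsolvable compact $p$-adic analytic group can be self-similar of one and the same index. By Theorem \ref{unbounded} this never happens unless the group is virtually solvable; in particular it never happens for pro-$p$ groups. Groups of dimension $3$ with arbitrarily large finite $\delta$ were constructed in \cite{NS22b}.

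Finally, the theorem of \cite{WZ23} holds over every non-Archimedean local field.

\begin{Theorem}\label{charp}
Let $\G$ be a simply connected, absolutely almost simple group over a local field $k$ of positive characteristic. A compact open subgroup of $\G(k)$ is self-similar if and only if $\G$ is $k$-isotropic.
\end{Theorem}

In \S\ref{pre} we collect what we need about virtual endomorphisms and their eigenvalues. We prove the main theorem in \S\ref{gen}. Theorems \ref{index}, \ref{unbounded} and \ref{charp} are proved in \S\ref{chev}, \S\ref{uns} and \S\ref{pos}, which are independent of one another.

\section{Preliminaries}\label{pre}

\subsection{Virtual endomorphisms}
A \textit{virtual endomorphism} of $H$ of index $d$ is a homomorphism $\varphi:H_0\to H$, where $[H:H_0]=d$. A subgroup $N\subseteq H_0$ is \textit{invariant} if $\varphi(N)\subseteq N$, and $\varphi$ is \textit{simple} if no non-trivial normal subgroup of $H$ is invariant. A group is self-similar of index $d$ if and only if it has a simple virtual endomorphism of index $d$ (\cite[Chapter 2]{Ne05}, \cite[Proposition 2.1]{WZ23}).

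Let $H$ be compact $p$-adic analytic with Lie algebra $\fg$. We use the following standard facts \cite{DDMS}.
\begin{enumerate}[label=(\roman*)]
\item There is an $\Ad(H)$-stable full lattice $L_0\subseteq\fg$ which $\exp$ maps bijectively and $H$-equivariantly onto an open normal uniform subgroup. For each full lattice $L$ and all large $m$, the set $\exp(p^mL)$ is a uniform open subgroup, with product given by the Campbell--Hausdorff formula.
\item We have $\Ad(\exp x)=e^{\ad x}$. So uniform groups preserve all ideals, and every $\Ad(H)$-stable subspace is an ideal.
\item Subgroups of finite index are open, and every virtual endomorphism $\varphi:H_0\to H$ is analytic. Its differential $f$ is an endomorphism of $\fg$. It satisfies $\varphi(\exp x)=\exp(fx)$ for $x$ near $0$, and
\begin{equation}\label{equiv}
\Ad(\varphi(h))\circ f=f\circ\Ad(h)\qquad(h\in H_0).
\end{equation}
\end{enumerate}

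The virtual endomorphisms in the next lemma are those used in \cite[\S4]{WZ23}. Let $k$ be any non-Archimedean local field, with uniformizer $\pi$. For a semisimple $k$-group $\G$ we write $\Gad$ for the adjoint group, which acts on $\G$ by conjugation.

\begin{Lemma}\label{conj}
Let $\G$ be absolutely almost simple, let $\lambda$ be a non-trivial $k$-cocharacter of $\Gad$, and put $t=\lambda(\pi)$. Let $H_0\subseteq H$ be compact open subgroups of $\G(k)$ such that $tH_0t^{-1}\subseteq H$ and $H_0$ meets the center trivially. Then $x\mapsto txt^{-1}$ is a simple virtual endomorphism $H_0\to H$.
\end{Lemma}

\begin{proof}
Let $N$ be normal in $H$ and invariant. For $x\in N$ the sequence $t^nxt^{-n}$, $n\geq0$, is bounded. So $N$ lies in the proper parabolic subgroup $\mathbf{P}_\lambda$ attached to $\lambda$. Since $H$ is Zariski dense, the Zariski closure of $N$ is a proper normal subgroup of $\G$. Hence $N$ is central, and so trivial.
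\end{proof}

\subsection{Slopes}
Let $f$ be an operator on a finite dimensional $\Qp$-space $V$. For $r\in\mathbb{Q}\cup\{-\infty\}$, let $V_r(f)$ be the sum of the generalized eigenspaces for the eigenvalues of absolute value $p^r$. If it is non-zero, we call $r$ a \textit{slope} of $f$. These subspaces are defined over $\Qp$, and the projections onto them are polynomials in $f$. Every $f$-stable lattice lies in $V_{\leq0}(f)$.

If $f$ is an endomorphism of a Lie algebra $\fg$, then $[\fg_r(f),\fg_s(f)]\subseteq\fg_{r+s}(f)$. So an automorphism defines a grading, once the denominators of its slopes are cleared.

The following is Burnside's trace argument.

\begin{Lemma}\label{trace}
Let $\Sigma\subseteq\End(V)$ be a monoid that acts irreducibly on $V$ and has all its traces in $\Zp$. Then $\Sigma$ stabilizes a non-zero lattice.
\end{Lemma}

\begin{proof}
The span $B$ of $\Sigma$ is a simple algebra. The radical of the form $\tr(xy)$ on $B$ is an ideal not containing $1$, so the form is non-degenerate. Choose a basis of $B$ inside $\Sigma$. Then $\Sigma$ lies in the $\Zp$-span of the dual basis. Hence $\Sigma v$ spans a lattice for each $v\in V$.
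\end{proof}

\section{general case}\label{gen}

In this section we prove the main theorem \ref{main}. Throughout, $H$ is a compact $p$-adic analytic group with Lie algebra $\fg$, and $\fc=\fc(\fg)$. Note that every automorphism of $\fg$ preserves $\fc$.

\begin{Proposition}\label{lattice}
An endomorphism $f$ of $\fg$ is the differential of a simple virtual endomorphism if and only if no non-zero lattice is stable under $f$ and $\Ad(H)$. If this holds and $H$ preserves every ideal, then $f$ is an automorphism.
\end{Proposition}

\begin{proof}
Let $\varphi:H_0\to H$ have differential $f$, and let $M\neq0$ be a stable lattice. For large $n$ the set $\exp(p^nM)$ lies in $H_0$, is closed under conjugation by $H$, and is mapped into itself by $\varphi$. It generates a non-trivial invariant normal subgroup, so $\varphi$ is not simple.

Conversely, suppose that there is no such lattice. Choose $m\geq0$ with $f(p^mL_0)\subseteq L_0$. By the Campbell--Hausdorff formula, $\exp x\mapsto\exp(fx)$ is a homomorphism $\exp(p^mL_0)\to H$. If $N$ is an invariant normal subgroup, then $\log N$ spans a lattice stable under $f$ and $\Ad(H)$. So $N=1$.

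Finally, if $H$ preserves the ideal $\ker f$, then $L_0\cap\ker f$ is a stable lattice, so $\ker f=0$.
\end{proof}

\begin{Lemma}\label{slopeideal}
For every automorphism $\gamma$ of $\fg$ and every $r$, the subspace $\fc_r(\gamma)$ is an ideal of $\fg$.
\end{Lemma}

\begin{proof}
The elements of $\fg_0(\gamma)$ preserve $\fc_r(\gamma)$. If $x\in\fg_s(\gamma)$ with $s\neq0$, then $\ad x$ shifts slopes by $s$, so it is nilpotent. It therefore kills every anisotropic minimal ideal, and so it kills $\fc$.
\end{proof}

\begin{Proposition}\label{expand}
Suppose that $H$ preserves every ideal of $\fg$, and let $f$ be the differential of a simple virtual endomorphism. Then $\fc\subseteq\fg_{>0}(f)$.
\end{Proposition}

\begin{proof}
By Proposition \ref{lattice}, $f$ is an automorphism. Suppose that $\fc_r(f)\neq0$ for some $r\leq0$. By Lemma \ref{slopeideal} we may choose a minimal non-zero $f$-stable ideal $\fa\subseteq\fc_r(f)$. The monoid $\Sigma$ generated by $f$ and $\Ad(H)$ preserves $\fa$. It acts irreducibly there, because its stable subspaces are $f$-stable ideals.

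Let $\Gamma$ be the group of automorphisms of $\fg$ that preserve every ideal and act on each with determinant of absolute value $1$. It is normal in $\Aut(\fg)$, and it contains $\Ad(H)$ since $H$ is compact. So each $\sigma\in\Sigma$ has the form $f^n\gamma$ with $n\geq0$ and $\gamma\in\Gamma$.

Let $s$ be a slope of $\sigma$ on $\fa$. By Lemma \ref{slopeideal}, $\fb=\fa_s(\sigma)$ is an ideal. It is stable under $\sigma$ and $\gamma$, hence under $f^n$, and
\[
p^{s\dim\fb}=|\det(\sigma|_{\fb})|=|\det(f^n|_{\fb})|=p^{nr\dim\fb}.
\]
Thus $s=nr\leq0$. It follows that all traces of $\Sigma$ on $\fa$ lie in $\Zp$. By Lemma \ref{trace}, $\Sigma$ stabilizes a non-zero lattice, contrary to Proposition \ref{lattice}.
\end{proof}

We identify gradings of $\fg$ with $\Qp$-cocharacters $\lambda$ of the algebraic group $\Aut(\fg)$, and write $\fg_n^{\lambda}$ for the homogeneous components.

\begin{Lemma}\label{mu}
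There is a grading $\mu$ such that $\fc\subseteq\fg_0^{\mu}$ and every minimal ideal that is not anisotropic meets $\fg_{>0}^{\mu}$ non-trivially.
\end{Lemma}

\begin{proof}
Let $\fs$ be a Levi subalgebra. Choose a nilpotent $e\in\fs$ with a non-zero component in every isotropic simple factor. Complete it to an $\mathfrak{sl}_2$-triple with semisimple element $h$ (take $h=0$ if $e=0$). Let $\mu$ be the grading by the eigenvalues of $\ad h$.

Let $\fm$ be a minimal ideal. If $e$ kills $\fm$, then so does $h$. Otherwise $h$ has a positive eigenvalue on $\fm$. So it suffices to show that $e$ kills $\fm$ exactly when $\fm$ is anisotropic.

If $\fm$ is anisotropic, then $e$ kills it, since $\ad e$ is nilpotent. Conversely, suppose that $e$ kills $\fm$. Then so do all the isotropic factors of $\fs$. The image $\bar\fs$ of $\fs$ in $\mathfrak{gl}(\fm)$ is therefore anisotropic, and consists of semisimple operators. Since $\fg$ acts irreducibly on $\fm$, its image is the sum of $\bar\fs$ and a center consisting of semisimple operators \cite[Chapter III, Theorem 10]{Ja62}. So every element of $\fg$ acts semisimply on $\fm$, and $\fm$ is anisotropic.
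\end{proof}

\begin{proof}[Proof of the main theorem]
Part (1) is Proposition \ref{lattice}. In part (2), (a) implies (b) because uniform subgroups preserve ideals. That (b) implies (c) is Proposition \ref{expand}, applied to the subgroup in (b).

Assume (c), for a grading $\lambda$, and let $\mu$ be as in Lemma \ref{mu}. The properties of $\mu$ are unchanged by conjugation in $\Aut(\fg)$. The maximal split tori of the identity component of $\Aut(\fg)$ are conjugate over $\Qp$ \cite[Theorem 15.14]{Bo91}, so we may assume that $\lambda$ and $\mu$ commute. Put $\nu=\lambda+N\mu$, where $N$ exceeds the absolute values of all the degrees of $\lambda$. Then
\[
\fg_{>0}^{\mu}\subseteq\fg_{>0}^{\nu},\qquad \fc\subseteq\fg_{>0}^{\lambda}\cap\fg_0^{\mu}\subseteq\fg_{>0}^{\nu}.
\]
So every minimal ideal meets $\fg_{>0}^{\nu}$ non-trivially, which gives (d).

Assume (d), and let $f$ act on $\fg_n$ as $p^{-n}$. Let $U$ be an open subgroup. A lattice stable under $f$ and $\Ad(U)$ spans an ideal contained in $\fg_{\leq0}$, so it is zero. By (1), $U$ is self-similar.
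\end{proof}

\begin{Remark}
Compact open subgroups of a connected linear algebraic group over a $p$-adic field preserve all ideals, as one sees by restricting scalars to $\Qp$. So does a pro-$p$ group $H$ with $\dim H<p-1$. Indeed, for $h\in H$ the eigenvalues $\xi$ of $\Ad(h)$ satisfy $|\xi-1|<1$ and have degree less than $p-1$, so $|\xi-1|<p^{-1/(p-1)}$. Hence $\Ad(h)$ is the exponential of $p^{-n}\log\Ad(h^{p^n})$, which for large $n$ is an inner derivation.
\end{Remark}

We close the section with examples. A positively graded Lie algebra is nilpotent, so (c) fails whenever $\fg$ has an anisotropic simple ideal. For reductive $\fg$ this is the only obstruction, as the center can be put in degree $1$. An anisotropic Levi factor need not be an obstruction: if $D$ is a division algebra, then $\mathfrak{sl}(1,D)\ltimes D$ satisfies (c), with $D$ in degree $1$. For nilpotent $\fg$, the ideal $\fc$ is the center. So a non-zero Lie algebra all of whose derivations are nilpotent \cite{DL57} gives uniform nilpotent groups that are not self-similar.

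Now let $D$ be the quaternion division algebra over $\Qp$, and let $B=SL(1,D)\times SL_4(\Zp)$, with Lie algebra $\fa\oplus\fb$. By the main theorem $B\times B$ is not self-similar. However, $H=B\wr C_2$ is. To see this, let $\iota:\fa\to\fb$ be the regular representation, let $\tau$ be an automorphism of $\fb$ with a positive slope, and put
\[
f(a_1,b_1;a_2,b_2)=(0,\tau b_1;0,\iota a_1).
\]
The non-zero $\Ad(H)$-stable ideals are $\fa\oplus\fa$, $\fb\oplus\fb$ and $\fg$. The first is not $f$-stable, and $f$ has a positive slope on the other two. So none of them is spanned by an $f$-stable lattice, and (1) applies. Replacing $B$ by a uniform open subgroup and $C_2$ by $C_p$ gives a pro-$p$ example.

\section{Chevalley groups}\label{chev}

In this section we prove Theorem \ref{index}. Fix a split maximal torus $\mathbf{T}$ of $\G$ and a system of positive roots, with sum $2\rho$. Let $\omega_1,\dots,\omega_l$ be the fundamental coweights, numbered as in \cite{Bou}. For a dominant coweight $\lambda$ put
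\[
t_\lambda=\lambda(\pi)\in\Gad(k),\qquad K_{m,\lambda}=K_m\cap t_\lambda^{-1}K_mt_\lambda .
\]
For $m\geq1$, the Iwahori factorization $K_m=\mathbf{U}^-(\fp^m)\mathbf{T}(\fp^m)\mathbf{U}^+(\fp^m)$ gives
\begin{equation}\label{indm}
[K_m:K_{m,\lambda}]=q^{\langle2\rho,\lambda\rangle}.
\end{equation}
The group $K_{0,\lambda}$ reduces modulo $\fp$ onto $\mathbf{P}_\lambda(\Fq)$. So the factorization of $K_1$ gives
\begin{equation}\label{ind0}
n_\lambda:=[K_0:K_{0,\lambda}]=|(\G/\mathbf{P}_\lambda)(\Fq)|\prod_{\alpha>0}q^{\max(\langle\alpha,\lambda\rangle-1,0)}.
\end{equation}
In particular $n_\lambda\geq q^{\langle2\rho,\lambda\rangle}$, and $n_\lambda\geq n_{\omega_i}$ whenever $\omega_i$ occurs in $\lambda$.

\begin{Proposition}\label{domain}
Let $m\geq0$, and let $\varphi:H_0\to K_m$ be a simple virtual endomorphism. After conjugating $\varphi$ by an element of $\Gad(\OO)$, we have $H_0\subseteq K_{m,\lambda}$ for some dominant $\lambda\neq0$. If $Z$ is cyclic, then $H_0\cap Z=1$.
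\end{Proposition}

\begin{proof}
The $\Qp$-Lie algebra $\fg$ of $K_m$ is simple, so the differential $f$ is an automorphism. Since $k$ is the centroid of $\fg$, we have $\Aut(\fg)=\Gad(k)\rtimes A$, where $A$ is the finite group of field and diagram automorphisms. The compact group $C=\Gad(\OO)\rtimes A$ normalizes the level $\fp^m$ subgroup $\overline{K}_m$ of $\Gad(\OO)$.

By the Cartan decomposition, $f=c\,t_\lambda c'$ with $c\in C$, $c'\in\Gad(\OO)$ and $\lambda$ dominant. Conjugating $\varphi$, we may assume $c'=1$. If $\lambda=0$, then $f$ and $\Ad(K_m)$ lie in $C$ and stabilize a full lattice, contrary to Proposition \ref{lattice}. So $\lambda\neq0$.

For $x\in H_0$, equation \eqref{equiv} gives
\[
t_\lambda\Ad(x)t_\lambda^{-1}=c^{-1}\Ad(\varphi(x))c\in\overline{K}_m .
\]
This implies $t_\lambda xt_\lambda^{-1}\in K_m$. For $m=0$ the reason is that $\G\to\Gad$ is finite. For $m\geq1$ it follows on comparing Iwahori factorizations, since $\G\to\Gad$ is an isomorphism on $\mathbf{U}^{\pm}$.

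By \eqref{equiv} we also have $\varphi(H_0\cap Z)\subseteq Z$. If $Z$ is cyclic, every subgroup of prime order in $H_0\cap Z$ is therefore invariant. So there is no such subgroup.
\end{proof}

\begin{proof}[Proof of Theorem \ref{index}]
(1) By Proposition \ref{domain} and \eqref{indm}, $\delta(K_m)\geq q^r$, where $r=\min_i\langle2\rho,\omega_i\rangle$. Lemma \ref{conj}, applied to $K_{m,\omega_i}$, gives equality. The number $r$ is the least coefficient of a simple root in $2\rho$, and the table is read off from \cite{Bou}.

(2) Here $Z$ is cyclic of order prime to $p$. It lies in the prime-to-$p$ part of $\mathbf{T}(\OO)$, which is isomorphic to $(\mathbb{Z}/(q-1))^l$. So $Z$ lies in a cyclic subgroup $Y\subseteq\mathbf{T}(\OO)$ of order $z$, and every non-trivial subgroup of $Y$ meets $Z$ non-trivially. For $H_0$ and $\lambda$ as in Proposition \ref{domain} we have $Y\subseteq K_{0,\lambda}$ and $Y\cap H_0=1$. Hence
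\begin{equation}\label{lower}
[K_0:H_0]\geq z\,n_\lambda .
\end{equation}

Conversely, suppose that $\lambda\neq0$ and that $\mathbf{P}_\lambda(\Fq)$ has a character with values in $\Fq^{\times}$ that is injective on $Z$. Consider the preimage in $K_{0,\lambda}$ of the subgroup of order $(q-1)/z$. It has index at most $z$ and meets $Z$ trivially. So Lemma \ref{conj} gives $\delta(K_0)\leq z\,n_\lambda$.

For $SO_6$, of type $A_3$, the least $n_\lambda$ is $(q^4-1)/(q-1)$. It is attained at the stabilizer of a maximal isotropic subspace, and the determinant on that subspace is a suitable character. This settles $SO_6$.

For the other groups $\mathbf{P}_{\omega_1}$ is the stabilizer of a line in the natural module, and the action on that line is a suitable character. By \eqref{ind0}, $z\,n_{\omega_1}$ is the value stated in the theorem. Moreover $n_{\omega_1}<q^{\langle2\rho,\omega_1\rangle+1}$. So $n_{\omega_i}>n_{\omega_1}$ whenever $\langle2\rho,\omega_i\rangle>\langle2\rho,\omega_1\rangle$. Up to diagram automorphisms, the only other fundamental coweights are $\omega_3$ for $Sp_6$ and $\omega_2$ for $Sp_4$. For $Sp_6$,
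\[
n_{\omega_3}=(q+1)(q^2+1)(q^3+1)>q(q^2+q+1)(q^3+1)=n_{\omega_1}.
\]
So \eqref{lower} completes the proof, except for $Sp_4$ with $\lambda$ a multiple of $\omega_2$.

In that case $n_\lambda\geq(q+1)(q^2+1)$, and $K_{0,\lambda}$ contains a copy of $SL_2(\OO)$ whose only involution is the generator of $Z$. As $p$ is odd, the image of $H_0\cap SL_2(\OO)$ in $SL_2(\Fq)$ has odd order. By Dickson's classification \cite[II.8.27]{Hu67}, it lies in a Borel subgroup or has order dividing $q+1$. Its index is therefore at least $z(q+1)$. Thus $[K_0:H_0]\geq z(q+1)^2(q^2+1)>z\,n_{\omega_1}$.
\end{proof}

\begin{Remark}
The list in \cite{LN24} also contains $SO_4$, with $p$ odd, whose Lie algebra is $\mathfrak{sl}_2(k)\oplus\mathfrak{sl}_2(k)$. Here $K_m$ preserves both ideals, so Proposition \ref{domain} holds with the same proof and $A=\Aut(k)\wr C_2$. Lemma \ref{conj} holds when $\lambda$ is non-trivial on both factors.

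For $m\geq1$, the group $K_m$ is the square of a congruence subgroup of $SL_2(\OO)$. With $t=\mathrm{diag}(\pi,1)$, the map $(x,y)\mapsto(y,txt^{-1})$ has index $q$, and it is simple because its square is. So $\delta(K_m)=q$. Also $\delta(K_0)=z(q+1)^2$. The upper bound comes from the stabilizer of an isotropic line. The lower bound is \eqref{lower} if $\lambda$ is non-trivial on both factors, and otherwise it follows from the argument given for $Sp_4$.
\end{Remark}

\section{unsolvable case}\label{uns}

In this section we prove Theorem \ref{unbounded}. Like the examples of \cite{NS22b}, our subgroups come from very unevenly scaled lattices. The main task is to find a suitable direction in which to scale.

Let $\fl=\fs\ltimes V$, where $\fs\neq0$ is semisimple over $\Qp$ and $V$ is an abelian ideal with no non-zero $\fs$-invariant vector. The adjoint group of $\fs$ has an anisotropic maximal torus \cite[Theorem 6.21]{PR94}. Let $\mathfrak{t}$ be its Lie algebra and let $h\in\mathfrak{t}$ be regular. Let $W_0\subset\fs$ be the orthogonal complement of $h$ for the Killing form. Over $\overline{\Qp}$ it contains all root vectors $e_\alpha$, so it generates $\fs$.

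Let $\mathcal{D}$ be the space of derivations of $\fl$ with image in $V$. By Whitehead's lemma these are the maps
\[
s+v\mapsto s\cdot u+c(v)\qquad(u\in V,\ c\in\End_{\fs}(V)).
\]
If $\fl=\fq\oplus I$, with $\fq$ a subalgebra and $I\subseteq V$ an ideal, then the projection onto $I$ belongs to $\mathcal{D}$.

\begin{Proposition}\label{rigid}
There is a subspace $W\subseteq\fl$ with $W+V=W_0\oplus V$ that is preserved by no non-zero element of $\mathcal{D}$. Any such $W$ generates $\fl$.
\end{Proposition}

\begin{proof}
The second condition says that $\mathcal{D}\to\Hom(W,(W_0\oplus V)/W)$ is injective. So both conditions are Zariski open on each Grassmannian of $W_0\oplus V$. Rational points are dense in a Grassmannian, so it suffices to find $W$ over $\overline{\Qp}$.

Write $V=\bigoplus_j X_j\otimes P_j$, where the $X_j$ are distinct non-trivial irreducible modules. Identify the multiplicity space $P_j$ with the polynomials in $T$ of degree less than $m_j$. Choose $x_j\in X_j$ outside the finitely many proper subspaces $e_\alpha X_j$. Choose $y_j\in X_j$ independent of $x_j$, and form the Kronecker pencil
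\[
W_j=\{x_j\otimes a+y_j\otimes Ta:\ \deg a<m_j-1\}.
\]
Since $\dim W_0\geq2$ and $\dim X_j\geq2$,
\[
\dim\Hom\big(W_0,(X_j\otimes P_j)/W_j\big)\geq2(m_j\dim X_j-m_j+1)>m_j\dim X_j .
\]
So there is a linear map $\phi_j:W_0\to X_j\otimes P_j$ that is not congruent modulo $W_j$ to any map $w\mapsto w\cdot u$ with $u\in X_j\otimes P_j$. Put
\[
W=\Big\{w+\sum_j\phi_j(w):\ w\in W_0\Big\}\oplus\bigoplus_jW_j .
\]

Let $\theta\in\mathcal{D}$ preserve $W$. It is given by $u=\sum u_j$ and $c=\bigoplus(1\otimes c_j)$, and it maps $W$ into $W\cap V=\bigoplus W_j$. Since $1\otimes c_j$ preserves $W_j$, we have $c_j(Ta)=Tc_j(a)$ for $\deg a<m_j-1$. Hence $c_j(T^{i})=T^{i}c_j(1)$ for $i<m_j$, and comparing degrees shows that $c_j$ is a scalar. Next, $w\cdot u_j+c_j\phi_j(w)\in W_j$ for all $w\in W_0$. By the choice of $\phi_j$ this forces $c_j=0$, and so $W_0\cdot u_j\subseteq W_j$.

Suppose that $u_j\neq0$, and let $v\in X_j$ be its lowest non-zero coefficient as a polynomial in $T$. The lowest non-zero coefficient of an element of $W_j$ is a multiple of $x_j$. So each $e_\alpha v$ is a multiple of $x_j$, and hence is zero by the choice of $x_j$. Then $v$ is $\fs$-invariant, which is impossible. Thus $\theta=0$.

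For the last claim, let $\fq$ be the subalgebra generated by $W$. It maps onto $\fs$, so $\fq\cap V$ is an $\fs$-submodule. If $I$ is a complementary submodule, then $\fl=\fq\oplus I$. The projection onto $I$ lies in $\mathcal{D}$ and kills $W$, so $I=0$.
\end{proof}

\begin{Proposition}\label{badlattice}
For every $e\geq0$ there is a full lattice $\Lambda\subset\fl$ such that no automorphism $f$ of $\fl$ with $f(\Lambda)\subseteq p^{-e}\Lambda$ has a positive slope.
\end{Proposition}

\begin{proof}
Take $W$ as in Proposition \ref{rigid}, fix a full lattice $\Lambda_0$, and put $\Lambda_n=(W\cap\Lambda_0)+p^n\Lambda_0$. Suppose that for each $n$ some automorphism $f_n$ with $f_n(\Lambda_n)\subseteq p^{-e}\Lambda_n$ has a positive slope. Then
\[
f_n(W\cap\Lambda_0)\subseteq p^{-e}(W\cap\Lambda_0)+p^{n-e}\Lambda_0 .
\]
As $W$ generates $\fl$, the sequence $f_n$ is bounded. A subsequence converges to an endomorphism $f$ of $\fl$, which preserves $W$ and $V$. Having a non-integral characteristic polynomial is a closed condition, so $f$ has a positive slope.

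The map induced by $f$ on $\fs=\fl/V$ preserves the Killing form, so it is an automorphism. It preserves $W_0$, hence the line of $h$, and hence $\mathfrak{t}$. The stabilizer of $\mathfrak{t}$ in $\Aut(\fs)$ is compact, since the torus is anisotropic. So $f$ has only the slope $0$ on $\fl/V$.

It follows that $I=\fl_{>0}(f)$ lies in $V$ and that $\fl=\fl_0(f)+V$. Therefore $I$ is an ideal, and it is complemented by the subalgebra $\fl_{\leq0}(f)$. The projection onto $I$ is a non-zero element of $\mathcal{D}$. Being a polynomial in $f$, it preserves $W$. This contradicts the choice of $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unbounded}]
Choose $e$ with $p^e\geq d$. Since $\fg$ is not solvable, its derived series ends in a non-zero perfect ideal $\fh$. The radical $\fn$ of $\fh$ is nilpotent, and $\fl=\fh/[\fn,\fn]$ has the form considered above, with $V=\fn/[\fn,\fn]$. Take $\Lambda$ as in Proposition \ref{badlattice}, and choose a full lattice $L\subset\fg$ such that $L'=L\cap\fh$ maps onto $\Lambda$. Put $n=\dim\fh$. Choose $m$ so large that $U=\exp(p^mL)$ is uniform and
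\begin{equation}\label{deep}
(\Ad(u)-1)L\subseteq p^{en}L\qquad(u\in U).
\end{equation}

Suppose that $\varphi:U_0\to U$ is a simple virtual endomorphism of index at most $d$. Its differential $f$ is an automorphism, by Proposition \ref{lattice}. The subgroup $U_0$ contains all $p^e$-th powers. So for $x\in p^mL$ we can write $\varphi(\exp(p^ex))=\exp y$ with $y\in p^mL$. Raising both sides to a large power of $p$ shows that $y=p^ef(x)$. Hence $f(L)\subseteq p^{-e}L$.

By the choice of $\Lambda$, the map induced by $f$ on $\fl$ has no positive slope. The lower central factors of $\fn$ are quotients of tensor powers of $V$, so $f$ has no positive slope on $\fh$ either. By the Cayley--Hamilton theorem, the lattice $M=\sum_{0\leq i<n}f^i(L')$ is $f$-stable. It satisfies $L'\subseteq M\subseteq p^{-en}L'$, so by \eqref{deep} it is also $\Ad(U)$-stable. This contradicts Proposition \ref{lattice}.
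\end{proof}

\begin{Remark}
The word ``virtually'' is needed in Theorem \ref{unbounded}. For $p\geq7$, every open subgroup of $\Zp^5\rtimes A_5$ has the form $\Lambda\rtimes F$, with $F$ finite and faithful on $\Lambda$. Division by $p$ on $p\Lambda$, together with the identity on $F$, is a simple virtual endomorphism of index $p^5$.
\end{Remark}

\section{positive characteristic}\label{pos}

In this section we prove Theorem \ref{charp}. If $\G$ is isotropic, Lemma \ref{conj} applies to every small enough $H_0$. So assume that $\G$ is anisotropic. By \cite{BT87}, $\G(k)=SL(1,D)$ for a central division algebra $D$ over $k$ of degree $n\geq2$. With $\fp$ the maximal ideal of the integers of $k$, the congruence subgroups
\[
G_m=\{x\in SL(1,D):\ \Nrd(x-1)\in\fp^m\}
\]
are normal in $SL(1,D)$ and form a basis of neighborhoods of $1$. We will show that every virtual endomorphism leaves $G_m$ invariant for large $m$.

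The proof in \cite{WZ23} uses Pink's rigidity theorem for isomorphisms between open subgroups. In positive characteristic an injective virtual endomorphism need not have open image, so we use his more general result.

\begin{Theorem}[{\cite[Main Theorem 0.2]{Pi98}}]\label{pink}
Let $\G_i$ be finitely many absolutely simple adjoint groups over local fields $F_i$, and put $F=\bigoplus F_i$. Let $\Gamma\subseteq\prod\G_i(F_i)$ be a compact subgroup with Zariski dense projections. Then there are
\begin{itemize}
\item a closed subring $E\subseteq F$, a direct sum of local fields, over which $F$ is finite,
\item a fiberwise absolutely simple adjoint group $\mathbf{M}$ over $E$, and
\item isogenies $\mathbf{M}\times_EF_i\to\G_i$ with non-zero derivatives,
\end{itemize}
such that $\Gamma$ lies in the image of $\mathbf{M}(E)$. Moreover, the closure of $[\Gamma,\Gamma]$ is the image of an open subgroup of $\widetilde{\mathbf{M}}(E)$, where $\widetilde{\mathbf{M}}$ is the simply connected cover.
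\end{Theorem}

When $\G_i$ is of type $A$, such an isogeny is an isomorphism \cite[\S1]{Pi98}.

\begin{Lemma}\label{field}
Let $E\subseteq k$ be a closed subfield of finite degree, and let $\mathbf{M}$ be an $E$-group with $\mathbf{M}\times_Ek=\Gad$. If $\mathbf{M}(E)$ contains the image of an open subgroup $U$ of $\G(k)$, then $E=k$.
\end{Lemma}

\begin{proof}
The Weil restriction $R_{k/E}\G$ is smooth and connected \cite[A.5.9]{CGP}, so $U$ is Zariski dense in it. Hence $R_{k/E}\G\to R_{k/E}\Gad$ factors through the closed subgroup $\mathbf{M}$. Take points in a separable closure $E_s$. We find that the image of $SL_n(k\otimes_EE_s)$ in $PGL_n(k\otimes_EE_s)$ lies in $PGL_n(E_s)$. Applied to elementary matrices, this gives $k\otimes_EE_s=E_s$.
\end{proof}

Apply Theorem \ref{pink} to the image in $\Gad(k)$ of an open subgroup $U\subseteq SL(1,D)$. By Lemma \ref{field} we get $E=k$. The center $Z$ of $SL(1,D)$ is finite, so the closure of $[U,U]$ is open. In particular, the open pro-$p$ subgroups of $SL(1,D)$ are finitely generated. By Serre's theorem \cite[Theorem 1.17]{DDMS}, subgroups of finite index are then open, and virtual endomorphisms are continuous.

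\begin{proof}[Proof of the anisotropic case of Theorem \ref{charp}]
Let $H$ be open in $SL(1,D)$, and let $\varphi:H_0\to H$ be a virtual endomorphism. To show that $\varphi(G_m)\subseteq G_m$ for large $m$, we may shrink $H_0$. So assume that the Zariski closure $\mathbf{A}$ of $\varphi(H_0)$ is connected. If $\mathbf{A}$ is solvable, then $\varphi$ kills a term of the closed derived series of $H_0$. That term is open, and we are done.

Otherwise, over a finite extension $k'$ of $k$ there is a surjection $\eta$ from $\mathbf{A}$ onto an absolutely simple adjoint group $\G'$. Apply Theorem \ref{pink} to
\[
\Gamma=\{(\bar x,\eta\varphi(x)):\ x\in H_0\}\subseteq\Gad(k)\times\G'(k'),
\]
where $\bar x$ is the image of $x$. If $E$ were a sum of two fields, $\Gamma$ would contain infinitely many elements with trivial first coordinate. This is impossible, since $Z$ is finite. So $E$ is a field, and $\dim\G'=\dim\mathbf{M}=\dim\G$. Hence $\mathbf{A}=\G$, and we may take $k'=k$ and $\eta:\G\to\Gad$ the natural map.

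Both isogenies are now isomorphisms. Of the two projections $\sigma_1,\sigma_2:E\to k$, the first is onto, by Lemma \ref{field}. So $\sigma=\sigma_2\sigma_1^{-1}$ is a continuous embedding of $k$ in itself, and in particular $\sigma(\fp^m)\subseteq\fp^m$. Lifting the isogenies to simply connected covers, we get an isomorphism $\psi:{}^{\sigma}\G\to\G$ with $\varphi(x)\in\psi(\sigma x)Z$ for $x\in H_0$. The discrepancy is a continuous homomorphism to $Z$. After shrinking $H_0$ again, $\varphi(x)=\psi(\sigma x)$.

Over an algebraic closure, every automorphism of $SL_n$ is inner up to the inverse transpose. Therefore
\[
\Nrd(\varphi(x)-1)=\sigma\big(\Nrd(x^{\pm1}-1)\big)\qquad(x\in H_0).
\]
So $\varphi(G_m)\subseteq G_m$ as soon as $G_m\subseteq H_0$, and $\varphi$ is not simple.
\end{proof}

\end{document}
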